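\documentclass{amsart}
\title{Incompatibility of generic hugeness principles via coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\col}{Col}

\newcommand{\p}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Eskew's theorem on the incompatibility of generic hugeness principles at nearby cardinals. A direct coding argument takes the place of Usuba's approximation theorem, and it shows that at successor cardinals the strong chain condition can be replaced by the ordinary one.
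\end{abstract}

\section{Introduction}

Generic large cardinal axioms, advocated by Foreman \cite{GLC, handbook}, assert that some forcing adds an elementary embedding of the universe, whose critical point may be as small as $\omega_1$. They decide statements such as the Continuum Hypothesis, but natural instances of them can contradict one another. This note concerns one such conflict, found by Eskew \cite{eskew}.

We follow the terminology of \cite{eskew}. A cardinal $\kappa$ is \emph{$\bbP$-generically measurable} if in every extension $V[G]$ by the poset $\bbP$, it is the critical point of an elementary embedding $j : V \to M$ into a transitive class $M \subseteq V[G]$. It is \emph{$\bbP$-generically $n$-huge with target $\lambda$} if we can also require that $j(\kappa) = \lambda$ and that $M$ contain all of its $j^n(\kappa)$-sequences from $V[G]$. ``Huge'' means 1-huge. For $\kappa = \mu^+$, \emph{minimal} generic $n$-hugeness is the case $\bbP = \col(\mu,\kappa)$. Eskew showed that a successor cardinal $\kappa$ and its successor $\kappa^+$ cannot both be minimally generically huge, as a consequence of the following.

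\begin{theorem}[Eskew]
\label{main}
Let $0<m\leq n$, and let $\bbP$ be a nontrivial, strongly $\lambda$-c.c.\ poset. If a regular cardinal $\kappa$ is $\bbP$-generically $n$-huge with target $\lambda$, then there is no $\kappa$-closed $\bbQ$ for which $\kappa^{+m}$ is $\bbQ$-generically measurable.
\end{theorem}

A poset is \emph{nontrivial} if every extension by it is different from $V$. It is \emph{strongly $\lambda$-c.c.}\ \cite{usuba} if it is $\lambda$-c.c.\ and adds no cofinal branch to a $\lambda$-Suslin tree. We obtain Theorem \ref{main} from a stronger statement that involves neither notion.

\begin{theorem}
\label{general}
Let $0<m\leq n$, and let $\bbP$ be a $\lambda$-c.c.\ poset. Suppose a regular cardinal $\kappa$ is $\bbP$-generically $n$-huge with target $\lambda$, and $\kappa^{+m}$ is $\bbQ$-generically measurable for some $\kappa$-closed $\bbQ$. Then $\bbP$ adds no bounded subsets of $\lambda$.
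\end{theorem}

The first result in this direction is due to Woodin, who refuted the conjunction of minimal generic 3-hugeness at $\omega_1$ and minimal generic hugeness at $\omega_3$ (see \cite[p.\ 1126]{handbook}). Eskew extended it in \cite{axioms} and then in \cite{eskew}. Both of Eskew's proofs rest on a theorem of Usuba \cite{usuba}: a nontrivial strongly $\lambda$-c.c.\ forcing followed by a $\lambda$-closed one has Hamkins' $\lambda$-approximation property. The simplification offered here is that no approximation theorem is needed. It is enough to consider a surjection from a cardinal onto its successor, and a new set can be written into such a function one bit at a time, by keeping its values below a bound or pushing them above it.

Several ingredients are borrowed. From \cite{eskew} we keep the plan of carrying generic measurability through $j$ and applying it to well-orderings whose small pieces lie in $V$, along with the cardinal arithmetic that makes this possible. The use of such well-orderings goes back to Cox and Eskew \cite[\S 2]{coxeskew}, and our Claim \ref{pieces} is a variant of their way of comparing two of them. Letting a new small set steer a descending sequence in a closed forcing is the idea of Hamkins' Key Lemma \cite{hamkins}, and running such an argument on names under a chain condition is in the spirit of \cite{usuba}. Unbounded splitting was used to code reals by Veli\v{c}kovi\'c and Woodin \cite{vw}.

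Both theorems are proved in \S\ref{coding}, using only textbook facts about forcing and elementary embeddings. In \S\ref{succ}, we draw a consequence for the problem of forcing a successor cardinal to be generically huge. We write $\p_\kappa(X)$ for the set of subsets of $X$ of size ${<}\kappa$, and ``$\kappa$-closed'' means that descending sequences of length ${<}\kappa$ have lower bounds.

\section{Generic huge embeddings and coding}
\label{coding}

We begin with the coding argument, which involves no embeddings.

\begin{lemma}
\label{code}
Suppose $\lambda$ is regular and uncountable, $\nu \geq \lambda$ is a cardinal, $\delta = \nu^+$, and $G$ is generic for a $\lambda$-c.c.\ poset $\bbP$. Suppose that in $V[G]$, a $\lambda$-closed poset $\bbR$ forces that $\dot f : \nu \to \delta$ is a surjection with $\dot f \rest z \in V$ for all $z \in \p_\lambda(\nu)^V$. Then every bounded subset of $\lambda$ in $V[G]$ belongs to $V$.
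\end{lemma}

\begin{proof}
Let $r \subseteq \mu < \lambda$ be in $V[G]$. Fix $\bbP$-names for $r$, $\bbR$, and $\dot f$, and work below a condition in $G$ that forces the hypotheses. In $V^{\bbP}$, call $\eta<\nu$ \emph{free for} $q \in \bbR$ if there is no $\beta<\delta$ such that $q \Vdash \dot f(\eta)<\beta$. Every $q$ has a free $\eta$. Otherwise, since $\delta$ is still regular, $q$ would force the range of $\dot f$ to be bounded in $\delta$.

In $V$, we recursively choose $z_\xi \in \p_\lambda(\nu)$, $\beta_\xi<\delta$, and $\bbP$-names $\dot q_\xi$ for a descending sequence in $\bbR$, for $\xi<\mu$. At stage $\xi$, let $\dot q$ name a lower bound of the earlier conditions.
\begin{enumerate}
\item By the $\lambda$-c.c., some $z_\xi \in \p_\lambda(\nu)$ is forced to contain an ordinal that is free for $\dot q$.
\item Let $\dot q^0$ name an extension of $\dot q$ that decides $\dot f \rest z_\xi$. The decided function is bounded in $\delta$. So by the $\lambda$-c.c., there is $\beta_\xi<\delta$ such that in $V^{\bbP}$, $\dot q^0 \Vdash \dot f[z_\xi] \subseteq \beta_\xi$.
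\item By (1), there is a name $\dot q^1$ for an extension of $\dot q$ such that in $V^{\bbP}$, $\dot q^1 \Vdash \dot f[z_\xi] \nsubseteq \beta_\xi$.
\end{enumerate}
Let $\dot q_\xi$ name the condition that is $\dot q^0$ if $\xi \in \dot r$, and $\dot q^1$ otherwise.

The set $z = \bigcup_{\xi<\mu} z_\xi$ is in $\p_\lambda(\nu)^V$. In $V[G]$, take a lower bound of the conditions $\dot q_\xi^G$, and extend it to force $\dot f \rest z = s$ for some $s \in V$. Then
\[ r = \{ \xi<\mu : s[z_\xi] \subseteq \beta_\xi \}. \]
Since $s$ and $\la z_\xi,\beta_\xi : \xi<\mu \ra$ are in $V$, so is $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\rho = \kappa^{+m-1}$. We first record two consequences of the generic measurability of $\rho^+$. Both are first-order statements about $\kappa$, $\rho$, and $\bbQ$.

\begin{claim}
\label{meas}
We have $\rho^{<\kappa} = \rho$. Moreover, for any sequence of bijections $f_\alpha : \rho \to \alpha$, indexed by $\rho \leq \alpha < \rho^+$, $\bbQ$ forces that there is a bijection $f : \rho \to (\rho^+)^V$ that agrees on each $z \in \p_\kappa(\rho)^V$ with some $f_\alpha$.
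\end{claim}

\begin{proof}
Let $H \subseteq \bbQ$ be generic, and let $i : V \to N \subseteq V[H]$ have critical point $\gamma = (\rho^+)^V$. By the closure of $\bbQ$, every subset of $\rho$ or of $\rho \times \gamma$ of size ${<}\kappa$ in $V[H]$ belongs to $V$, and it is fixed by $i$. If $V$ had a surjection $e : \p_\kappa(\rho) \to \gamma$, then $i(e)$ would therefore have the same domain and values as $e$, although its range is $i(\gamma)$. Thus $\rho^{<\kappa} = \rho$.

Let $f$ be the term of $i(\la f_\alpha : \rho \leq \alpha<\gamma \ra)$ with index $\gamma$. It is a bijection from $\rho$ to $\gamma$. For $z \in \p_\kappa(\rho)^V$, the function $s = f \rest z$ is in $V$, and $i(s) = s \subseteq f$. By elementarity, $s \subseteq f_\alpha$ for some $\alpha$.
\end{proof}

Now let $G \subseteq \bbP$ be generic, let $j : V \to M \subseteq V[G]$ witness generic $n$-hugeness, and put $\nu = j(\rho) \geq \lambda$. By the closure of $M$, cardinals and cofinalities up to $j^n(\kappa)$ are the same in $M$ and $V[G]$. So $\lambda$ is regular in $V$, and by induction, $\kappa<j(\kappa)<\dots<j^n(\kappa)$ are cardinals in $V$. Hence $\rho \leq j^{n-1}(\kappa)$ and $\nu \leq j^n(\kappa)$. Thus $M$ is closed under $\nu$-sequences and $\nu$ is a cardinal in $V[G]$. By this and the $\lambda$-c.c., $M$, $V[G]$, and $V$ have the same $\delta = \nu^+$.

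Let $\calF = \p_\lambda(\nu\times\nu)^V$. Then $\calF \subseteq M$, and $M \models \nu^{<\lambda} = \nu$ by Claim \ref{meas} and elementarity. So $\calF$ has size at most $\nu$ in $V[G]$, and therefore $\calF \in M$. For a bijection $f$ from $\nu$ to an ordinal, let $R_f = \{ (\eta,\zeta) : f(\eta)<f(\zeta) \}$, and call $f$ \emph{good} if $R_f \cap a \in \calF$ for all $a \in \calF$. Whenever $\nu \leq \alpha<\delta$, $V$ has a bijection from $\nu$ to $\alpha$, and any such bijection is good and belongs to $M$. Since goodness is definable from $\calF$, we can choose in $M$ a sequence of good bijections $f_\alpha : \nu \to \alpha$, for $\nu \leq \alpha<\delta$.

\begin{claim}
\label{pieces}
If $\nu \leq \alpha<\delta$ and $z \in \p_\lambda(\nu)^V$, then $f_\alpha \rest z \in V$.
\end{claim}

\begin{proof}
Given a name for $f_\alpha$, the $\lambda$-c.c.\ leaves fewer than $\lambda$ possibilities for each value of $f_\alpha$ or $f_\alpha^{-1}$. Closing $z$ under these possibilities in $V$, we get a set $y \in \p_\lambda(\alpha)^V$ such that $z \subseteq y$ and $f_\alpha$ maps $x = y \cap \nu$ onto $y$. Then $f_\alpha \rest x$ is the unique isomorphism between the well-orders $(x, R_{f_\alpha} \cap x^2)$ and $(y,<)$. Both of them are in $V$, so $f_\alpha \rest x \in V$.
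\end{proof}

The poset $\bbR = j(\bbQ)$ is $\lambda$-closed in $M$, and hence in $V[G]$. By elementarity, Claim \ref{meas} holds in $M$ for $\lambda$, $\nu$, and $\bbR$. So over $M$, and thus over $V[G]$, $\bbR$ adds a bijection $f : \nu \to \delta$ that agrees on each $z \in \p_\lambda(\nu)^V$ with some $f_\alpha$. By Claim \ref{pieces}, each such $f \rest z$ is in $V$. Lemma \ref{code} now shows that $V[G]$ has no new bounded subsets of $\lambda$.
\end{proof}

To deduce Theorem \ref{main}, we need only the standard fact that a nontrivial $\lambda$-c.c.\ poset adding no bounded subsets of the regular cardinal $\lambda$ adds a branch to a $\lambda$-Suslin tree. Here is the argument. Pass to the Boolean completion, which is atomless. Any family of fewer than $\lambda$ maximal antichains has a common refinement: their union $A$ has size ${<}\lambda$, so the conditions deciding $\dot G \cap A$ are dense, and each of them lies below a member of every antichain in the family. For $\xi<\lambda$, form a maximal antichain $A_\xi$ by taking a common refinement of the earlier ones and splitting each of its members in two. Under the reverse order, $\bigcup_{\xi<\lambda} A_\xi$ is a tree with levels $A_\xi$, in which incomparable nodes are incompatible. By the $\lambda$-c.c., it has no antichain or chain of size $\lambda$, so it is $\lambda$-Suslin. The generic filter meets every level and so gives a cofinal branch. This completes the proof of Theorem \ref{main}.

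\begin{remark}
As in \cite{eskew}, it suffices for $\bbQ$ to be $\kappa$-strategically closed. Claim \ref{meas} uses only distributivity, and in Lemma \ref{code} the lower bounds can be supplied by a winning strategy, with the conditions $\dot q_\xi$ as the opponent's moves.
\end{remark}

\section{On generic hugeness at successor cardinals}
\label{succ}

The strong chain condition entered only in the paragraph on Suslin trees, where it served to produce a new bounded subset of $\lambda$. When $\kappa$ is a successor cardinal, as in Foreman's minimal axioms, the embedding itself provides such a set.

\begin{corollary}
\label{cor}
Let $0<m\leq n$, and let $\bbP$ be a $\lambda$-c.c.\ poset. If a successor cardinal $\kappa$ is $\bbP$-generically $n$-huge with target $\lambda$, then there is no $\kappa$-closed $\bbQ$ for which $\kappa^{+m}$ is $\bbQ$-generically measurable.
\end{corollary}

\begin{proof}
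Let $\kappa = \mu^+$, and let $j : V \to M$ be a witnessing embedding. Then $\kappa<\lambda = (\mu^+)^M$, so $M$ has a subset of $\mu$ coding a well-ordering of type $\kappa$. This set is not in $V$, and Theorem \ref{general} applies.
\end{proof}

Whether $\omega_1$ can be generically huge with target $\omega_2$ by an $\omega_2$-c.c.\ forcing is raised in \cite[\S 3]{eskew}, and we do not settle this. It is shown there that the usual methods of collapsing a huge cardinal and its target to $\omega_1$ and $\omega_2$ leave $\omega_2$ generically measurable by a countably closed forcing, so that they cannot yield a strongly $\omega_2$-c.c.\ witness. By Corollary \ref{cor}, they cannot yield any $\omega_2$-c.c.\ witness.

\begin{thebibliography}{9}

\bibitem{coxeskew}
Sean Cox and Monroe Eskew, \emph{Compactness versus hugeness at successor cardinals}, arXiv:2009.14245.

\bibitem{axioms}
Monroe Eskew, \emph{Generic large cardinals as axioms}, Rev. Symb. Log. \textbf{13} (2020), arXiv:1901.02074.

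\bibitem{eskew}
Monroe Eskew, \emph{Incompatibility of generic hugeness principles}, Bull. Symb. Log. \textbf{29} (2023), arXiv:2102.11080.

\bibitem{GLC}
Matthew Foreman, \emph{Generic large cardinals: new axioms for mathematics?}, Doc. Math., Extra Vol. ICM II (1998), 11--21.

\bibitem{handbook}
Matthew Foreman, \emph{Ideals and generic elementary embeddings}, Handbook of set theory, Springer, Dordrecht, 2010, pp.~885--1147.

\bibitem{hamkins}
Joel David Hamkins, \emph{Small forcing makes any cardinal superdestructible}, J. Symbolic Logic \textbf{63} (1998), 51--58.

\bibitem{usuba}
Toshimichi Usuba, \emph{The approximation property and the chain condition}, RIMS K\^oky\^uroku \textbf{1895} (2014).

\bibitem{vw}
Boban Veli\v{c}kovi\'c and W. Hugh Woodin, \emph{Complexity of reals in inner models of set theory}, Ann. Pure Appl. Logic \textbf{92} (1998), 283--295.

\end{thebibliography}
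\end{document}
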